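\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ass}{Assumption}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Multi-cluster thresholds for slowly decaying potentials]{Smoothness of the resolvent and local time decay at multi-cluster thresholds of $N$-body Schr\"odinger operators with slowly decaying potentials}
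\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study $N$-body Schr\"odinger operators whose pair potentials are dilation analytic and behave like $c_{ij}|x|^{-\mu}$ with $0<\mu<2$. We consider any threshold at which the intercluster tails do not cancel. The number of clusters and the signs of the tails are arbitrary. We prove that the eigenspace at the threshold is finite dimensional, that its elements decay like a stretched exponential, and that the localized resolvent is a simple pole plus a function which is smooth up to the threshold in a half-disc. This yields a complete large time expansion of the propagator at energies just above the threshold. For neutral atoms and positive ions the results hold at every threshold, with no spectral assumption, and the decay rate is exactly $t^{-1}$.
\end{abstract}

\maketitle

\section{Introduction}

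\subsection{Introduction}

This paper is concerned with the behavior at thresholds of $N$-body Schr\"odinger operators with slowly decaying pair potentials. The main example is the Hamiltonian of an atom with $M$ electrons,
\begin{align}\label{atom}
P=\sum_{j=1}^M\Big(-\Delta_{x_j}-\frac{Z}{|x_j|}\Big)+\sum_{j<k}\frac{1}{|x_j-x_k|}\quad\text{on } L^2(\R^{3M}).
\end{align}

For one particle in a potential $V(x)\sim c|x|^{-\mu}$, the only threshold is zero, and the situation is well understood.

\begin{itemize}
\item (Fast decay) The resolvent has an expansion in powers of $\sqrt z$ and possibly $\log z$, whose singular terms determine the local time decay (Jensen--Kato \cite{JK}).

\item (Repulsive tails, $0<\mu<2$) The resolvent is smooth at zero and the local time decay is $O(t^{-\infty})$ (Yafaev \cite{Y1}, Nakamura \cite{N}). For analytic potentials the decay is subexponential (Wang \cite{W}). Taira \cite{T} extended the $O(t^{-\infty})$ bound to fractional and higher order kinetic energies.

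\item (Attractive tails, $0<\mu<2$) The resolvent is smooth up to zero from the right, and the continuous part of the propagator decays like $t^{-1}$ (Yafaev \cite{Y1}, Fournais--Skibsted \cite{FS}). See \cite{GJZ,HT,IT} for recent resolvent and dispersive estimates.
\end{itemize}

Thus a slowly decaying tail of either sign removes the threshold singularity. Our starting point is the explanation of this fact given in \cite{T} for repulsive tails: the operator can be inverted at the threshold on every polynomially weighted space, with a fixed loss of weight. We ask whether this remains true for the many-body systems in which such tails actually arise.

For $N$-body operators, the limiting absorption principle, the smoothness of the resolvent, and the finite multiplicity and exponential decay of bound states are classical \emph{away from the thresholds} \cite{BC,FH,JMP,PSS}. It is also known that eigenvalues do not accumulate at a threshold from above \cite{P}. At the thresholds much less is known. The closest work is the monograph of Skibsted--Wang \cite{SW}. It obtains resolvent asymptotics at \emph{two-cluster} thresholds, by a Feshbach--Grushin reduction to an effective one-body problem. Bound states at the bottom of the essential spectrum are studied in \cite{Gr,HJL}, and estimates down to zero energy under a global virial inequality in \cite{BG,L}. We are not aware of an earlier result on the smoothness of the resolvent at a threshold with three or more clusters and slowly decaying interactions, or on the multiplicity and decay of eigenfunctions at a general embedded threshold. Such thresholds occur already for helium, at zero, and there are infinitely many of them for lithium.

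There are four difficulties at a multi-cluster threshold. The effective potential between the clusters changes sign and may have critical points, so neither the Agmon estimates of \cite{N,T} nor the ellipticity used in \cite{FS} is available. The reduction to the motion of the clusters fails where two of them collide, and this region is unbounded. Other thresholds may accumulate at the given one. Finally, the threshold energy may be a threshold eigenvalue of a subsystem, and then nothing is known a priori about the corresponding bound state. We overcome these difficulties by one induction over subsystems.

\subsection{Main theorem}

Consider $N\geq2$ particles in $\R^n$, $n\geq 1$, with masses $m_j\in(0,\infty]$, at most one of which is infinite. Let $X\subset\R^{nN}$ be the space of configurations with center of mass zero; a particle of infinite mass is fixed at the origin. We equip $X$ with the metric $|x|^2=\sum_{m_j<\infty}2m_j|x_j|^2$ and set
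\begin{align*}
P=-\Delta+\sum_{i<j}V_{ij}(x_i-x_j)\quad\text{on } L^2(X).
\end{align*}

\begin{ass}\label{assV}
The $V_{ij}$ are real-valued and measurable. There are $0<\mu<2$, $0<\theta_0<\pi/2$ and $c_{ij}=c_{ji}\in\R$ such that, for each $\hat x\in\mathbb{S}^{n-1}$, the function $r\mapsto V_{ij}(r\hat x)$ extends holomorphically to the sector $|\arg r|<\theta_0$ and satisfies there
\begin{align*}
|V_{ij}(r\hat x)-c_{ij}r^{-\mu}|\leq C|r|^{-1-\mu}\quad(|r|\geq1),\qquad |V_{ij}(r\hat x)|\leq C|r|^{-\nu}\quad(|r|\leq1).
\end{align*}
Here $\nu=1$ if $n\geq3$ and $\nu=0$ if $n\leq2$.
\end{ass}

Examples are $c_{ij}\jap{x}^{-\mu}$ and, for $n=3$, Coulomb potentials with or without additional Yukawa terms. The operator $P$ is self-adjoint on $H^2(X)$.

A cluster decomposition $a$ is a partition of $\{1,\dots,N\}$. We write $a\leq b$ if $a$ is a refinement of $b$, and we denote the finest and the coarsest partitions by $a_{\min}$ and $a_{\max}$. Let $X_a\subset X$ be the subspace where $x_i=x_j$ whenever $i,j$ belong to the same cluster of $a$, and let $X^a$ be its orthogonal complement. The subsystem Hamiltonian is $P^a=-\Delta+V^a$ on $L^2(X^a)$, where $V^a$ is the sum of the $V_{ij}$ over the pairs inside the clusters of $a$. In particular $P^{a_{\max}}=P$, and $P^{a_{\min}}=0$ on $\C$. The \emph{thresholds} are the eigenvalues of the operators $P^a$ with $a\neq a_{\max}$. For two clusters $A,B$ we put $c_{AB}=\sum_{i\in A,\,j\in B}c_{ij}$.

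We fix an energy $\lambda\in\R$ and assume that the tails do not cancel in the channels which open at $\lambda$.

\begin{ass}\label{assC}
If $a\neq a_{\max}$ and $\lambda$ is an eigenvalue of $P^a$, then $c_{AB}\neq0$ for all distinct clusters $A,B$ of $a$.
\end{ass}

\begin{example}\label{ex}
For Coulomb tails $c_{ij}=q_iq_j$, Assumption \ref{assC} says that the fragments are charged. It holds in the following cases.
\begin{itemize}
\item Every $\lambda$, for an atom with $Z>M-1$, whether the nucleus is fixed or not. Indeed, no proper subsystem is neutral.
\item The total break-up threshold $\lambda=0$ of any system of charged particles in $\R^3$ with pure Coulomb interactions. By the virial theorem, all eigenvalues of $P^a$ are negative if $a\neq a_{\min}$.
\item Every $\lambda$, if the $c_{ij}$ are all positive or all negative.
\end{itemize}
\end{example}

Let $E_\lambda=1_{\{\lambda\}}(P)$ and $W=e^{-|x|^2}$. We define
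\begin{align*}
F(z)=W\Big((P-z)^{-1}-\frac{E_\lambda}{\lambda-z}\Big)W,\qquad \Im z>0 .
\end{align*}

\begin{thm}\label{main}
Suppose that Assumptions \ref{assV} and \ref{assC} hold.

\noindent$(i)$ $($Threshold eigenfunctions$)$ The projection $E_\lambda$ has finite rank. There is $c>0$ such that $\exp(c|x|^{(2-\mu)/4})\psi\in L^2(X)$ for every $\psi\in\ker(P-\lambda)$.

\noindent$(ii)$ $($Smoothness of the resolvent$)$ For each sufficiently small $\theta>0$ there is $\delta>0$ such that $F$ continues holomorphically to the interior of the half-disc
\begin{align*}
S=\{z\in\C\mid |z-\lambda|\leq\delta,\ \Im(e^{i\mu\theta}(z-\lambda))\geq0\},
\end{align*}
and $F$ and all its derivatives extend continuously to $S$ in the norm of $B(L^2)$. In particular, the spectrum of $P$ in $(\lambda,\lambda+\delta)$ is purely absolutely continuous, and the spectral density
\begin{align*}
\Theta(E)=\frac{F(E)-F(E)^*}{2\pi i}
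\end{align*}
belongs to $C^\infty([\lambda,\lambda+\delta);B(L^2))$.

\noindent$(iii)$ $($Local time decay$)$ Let $g\in C_c^\infty((\lambda-\delta,\lambda+\delta))$ be equal to one near $\lambda$. For every $J\geq0$, as $|t|\to\infty$,
\begin{align*}
We^{-itP}g(P)1_{(\lambda,\infty)}(P)W=e^{-it\lambda}\sum_{j=0}^{J-1}\frac{\Theta^{(j)}(\lambda)}{(it)^{j+1}}+O_{B(L^2)}(|t|^{-J-1}).
\end{align*}
\end{thm}

The next theorem describes the coefficients. Parts $(ii)$ and $(iii)$ are the many-body form of the distinction between repulsive and attractive tails.

\begin{thm}\label{coef}
Suppose that Assumptions \ref{assV} and \ref{assC} hold.

\noindent$(i)$ $($Continuity across the threshold$)$ As $\kappa\searrow0$, the operator $\kappa^{-1}W1_{(\lambda-\kappa,\lambda)}(P)W$ converges weakly to $\Theta(\lambda)$.

\noindent$(ii)$ If $P$ has no spectrum in $(\lambda-\varepsilon,\lambda)$ for some $\varepsilon>0$, then $\Theta^{(j)}(\lambda)=0$ for all $j$. The decay in Theorem \ref{main} $(iii)$ is then $O(|t|^{-\infty})$.

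\noindent$(iii)$ Let $n\geq2$. Suppose that, for some two-cluster decomposition $a=\{A,B\}$, the operator $P^a$ has an eigenvalue $\lambda_a$ with a rapidly decaying eigenfunction. If $\lambda_a<\lambda$, or if $\lambda_a=\lambda$ and $c_{AB}<0$, then $\Theta(\lambda)\neq0$.
\end{thm}

\begin{cor}\label{coratom}
Let $P$ be the atom \eqref{atom} with $Z>M-1$. Every eigenvalue of $P$ has finite multiplicity, and every eigenfunction satisfies $e^{c|x|^{1/4}}\psi\in L^2$ for some $c>0$. Theorem \ref{main} holds at every threshold $\lambda$, and there
\begin{align*}
\|We^{-itP}g(P)1_{(\lambda,\infty)}(P)W\|\sim|t|^{-1}\quad\text{as } |t|\to\infty .
\end{align*}
\end{cor}

\begin{rem}
$(1)$ We do not assume that $\lambda$ is isolated among the thresholds. Nor do we assume the absence of threshold eigenvalues or resonances, for $P$ or for its subsystems.

$(2)$ The half-disc cannot be replaced by a disc: the eigenvalues of hydrogen accumulate at zero from the left. Assumption \ref{assC} cannot be dropped either, as the $\sqrt z$ singularity of the free resolvent in $\R^3$ shows.

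$(3)$ Theorem \ref{coef} $(i)$ is a version, for the local density of states, of the rule that quantities averaged over the resonances below a Coulomb threshold join continuously to their values above it (Gailitis \cite{Ga}).

$(4)$ The weight $W$ may be replaced by any bounded cutoff with compact support. Theorem \ref{main} passes to subspaces of given permutation symmetry, so it applies to fermions.

$(5)$ At two-cluster thresholds, \cite{SW} needs no analyticity, uses polynomial weights, and also treats neutral clusters. Our theorem does not contain those results.
\end{rem}

\subsection{Key estimates}

Throughout the paper we put
\begin{align*}
\gamma=1+\frac\mu2,\qquad\sigma=1-\frac\gamma2=\frac{2-\mu}{4}.
\end{align*}
Let $P(i\theta)$ be the complex dilation of $P$, recalled in Section \ref{secpre}. Theorem \ref{main} rests on the following estimate, which is proved in Section \ref{seckey}.

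\begin{thm}\label{key}
Suppose that Assumptions \ref{assV} and \ref{assC} hold, and let $\theta>0$ be small. The kernel of $P(i\theta)-\lambda$ is the range of a finite rank projection $\Pi$ which commutes with $P(i\theta)$. If $\delta$ is small, then for all $s\geq0$, $z\in S$ and $u\in H^2(X)\cap\ker\Pi$,
\begin{align*}
\|\jap{x}^{s-\gamma}u\|\leq C_s\|\jap{x}^s(P(i\theta)-z)u\| .
\end{align*}
\end{thm}

The idea is as follows. In $e^{i\mu\theta}P(i\theta)$ the kinetic energy is dissipative, while all the tails $c_{ij}|x_i-x_j|^{-\mu}$ are real. The signs of the tails are then irrelevant. What matters is that the Hessian of the intercluster potential never vanishes. At distance $r$ it has size at least $r^{-2-\mu}$, and this gives the lower bound $r^{-\gamma}$ for the operator which governs the motion of the clusters. Since $\gamma<2$ and $\gamma<1+\mu$, this bound dominates both the localization errors and the multipole errors. To handle collisions of clusters, we prove the estimate for each subsystem coupled to additional variables through a weak external field. The other clusters supply exactly such a field, so the estimate can be proved by induction.

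Several ingredients come from earlier work. That an external field makes a dilated operator invertible was found by Herbst \cite{He} and Herbst--Simon \cite{HS} for the Stark effect. Lemma \ref{model} is an elementary estimate of the type studied in \cite{D,DSZ}. Complex dilation was combined with weighted estimates at the threshold of a repulsive one-body problem in \cite{W}. The cutoffs of Lemma \ref{flat} are modeled on the constructions of Graf \cite{G} and Yafaev \cite{Y2}.

\subsection{Related problems}

The following questions are not answered here.
\begin{itemize}
\item Does Theorem \ref{main} $(ii)$ hold on the real axis with polynomial weights, or without analyticity? Our proof gives no control of the constants as $\theta\to0$.
\item What happens at multi-cluster thresholds with neutral fragments?
\item Is there an analog for the fractional kinetic energies of \cite{T}? We use the splitting of the Laplacian into internal and intercluster parts.
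\item What is the optimal exponent in Theorem \ref{main} $(i)$? One-body repulsive tails suggest $(2-\mu)/2$.
\end{itemize}

\subsection{Notation}

We write $\jap{x}=(1+|x|^2)^{1/2}$, $\|\cdot\|$ for the $L^2$ norm, and $\|u\|_s=\|\jap{x}^su\|$ for the norm of $L^{2,s}$. The space of rapidly decaying functions is $\cL=\bigcap_sL^{2,s}$. We call $u$ \emph{tempered} if $u\in H^2_{\rm loc}\cap L^{2,s}$ for some $s\in\R$. The inner product $(u,v)$ is linear in $v$. We also use the bilinear pairing $\int uv$, and $T^t$ is the transpose of $T$ with respect to it. The symbol $A\lesssim B$ means $A\leq CB$, and $A\sim B$ means $A\lesssim B\lesssim A$. Assumptions \ref{assV} and \ref{assC} are in force from now on.

\section{Preliminary}\label{secpre}

\subsection{Complex dilation}

For a function $f$ on $X^b$ and $\tau\in\R$, let $f_\tau(x)=e^{\tau\dim X^b/2}f(e^\tau x)$. This unitary group transforms $P^b$ into
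\begin{align*}
P^b(\tau)=-e^{-2\tau}\Delta+V^b(e^\tau x).
\end{align*}
By Assumption \ref{assV} and Hardy's inequality, $\tau\mapsto V^b(e^\tau x)\in B(H^1,L^2)$ is holomorphic for $|\Im\tau|<\theta_0$. The pair potentials are dilation analytic in the sense of Balslev and Combes. We use the following part of their theorem (\cite{BC}, see also \cite[Section XIII.10]{RS}):
\begin{align}\label{BCthm}
P^b(\tau)-z:H^2\to L^2\ \text{ is invertible if }\Im z>0\text{ and }0\leq\Im\tau<\theta_0 .
\end{align}

The next lemma is proved in Appendix \ref{app}. It will allow us to remove the dilation.

\begin{lem}\label{heat}
There is $\theta_1>0$ such that the operators $\Lambda(\tau)f=(e^{-P}Wf)_\tau$ extend to a holomorphic function on $\{|\tau|<\theta_1\}$ with values in $B(L^2,L^{2,s})$, for every $s$.
\end{lem}

We fix $0<\theta<\min(\theta_0,\theta_1,\pi/16)$. If $f_\tau$ and $g_\tau$ extend holomorphically, with values in $L^2$, to a neighborhood of $\{|\tau|\leq\theta\}$, then
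\begin{align}\label{dilid}
\int g\,(P^b-z)^{-1}f=\int g_{i\theta}\,(P^b(i\theta)-z)^{-1}f_{i\theta},\qquad\Im z>0 .
\end{align}
Indeed, the corresponding expression with $\tau$ in place of $i\theta$ is holomorphic by \eqref{BCthm} and constant for real $\tau$.

Let $\cD$ be the span of the functions $|x|^ke^{-c|x|^4}h(x/|x|)$ on $X^b$, where $k\in\mathbb{Z}_{\geq0}$, $|\arg c|<\pi/4$, and $h$ is square integrable on the unit sphere. Let $\cD_0\subset\cD$ be the span of those with $c>0$. By the uniqueness theorem for the Laplace transform, $\cD_0$ is dense in every $L^{2,s}$, and $W^{-1}\cD_0$ is dense in $L^2$. The identity \eqref{dilid} holds for $f,g\in\cD$. If $f\in\cD_0$ and $|\Im\tau|\leq\theta$, then $f_\tau\in\cD$. In particular, $\{f_{i\theta}\mid f\in\cD\}$ contains $\cD_0$.

\begin{lem}\label{interp}
Let $s\geq0$ and $T\in B(L^{2,s},L^2)$. Put $B(g,f)=\int g_{i\theta}Tf_{i\theta}$ for $f,g\in\cD$, and suppose that $B(\bar g,\bar f)=\overline{B(g,f)}$. Then there is $T_0\in B(L^{2,s},L^2)$ such that $B(g,f)=\int gT_0f$ on $\cD_0$, and
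\begin{align*}
\||x|^kT_0\|_{B(L^{2,s},L^2)}\leq C_s\||x|^kT\|_{B(L^{2,s},L^2)},\qquad k=0,1,2,\dots,
\end{align*}
with $C_s$ independent of $k$.
\end{lem}

\begin{proof}
By the hypothesis we also have $B(g,f)=\int g_{-i\theta}\overline Tf_{-i\theta}$, where $\overline Tf=\overline{T\bar f}$. For $f,g\in\cD_0$, the function $\Phi(\tau)=e^{-\tau^2}B(|x|^kg_\tau,f_\tau)$ is holomorphic and bounded in the strip $|\Im\tau|\leq\theta$. We use the first formula for $B$ on $\tau=t-i\theta$ and the second on $\tau=t+i\theta$. Since $\|f_t\|_s\leq e^{s|t|}\|f\|_s$, we obtain
\begin{align*}
|\Phi(t\mp i\theta)|\leq e^{\theta^2-t^2+s|t|}\,\||x|^kT\|_{B(L^{2,s},L^2)}\|g\|\|f\|_s .
\end{align*}
The maximum principle bounds $\Phi(0)$, and the lemma follows by density.
\end{proof}

It is convenient to work with
\begin{align*}
K^b=e^{i\mu\theta}(P^b(i\theta)-\lambda)=-\omega\Delta+e^{i\mu\theta}(V^b(e^{i\theta}x)-\lambda),\qquad\omega=e^{-i(2-\mu)\theta},
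\end{align*}
and with the spectral parameter $w=e^{i\mu\theta}(z-\lambda)$. The half-disc $S$ corresponds to
\begin{align*}
D_\delta=\{w\in\C\mid|w|\leq\delta,\ \Im w\geq0\}.
\end{align*}
Note that $\Re\omega>0$ and $\Im\omega<0$. The operator $K^b$ with domain $H^2$ is its own transpose. Since its potential is bounded from $H^1$ to $L^2$, the usual local and weighted elliptic estimates hold. For example, if $u$ is tempered and $u,K^bu\in L^{2,s}$, then $\jap{x}^su\in H^2$.

\subsection{Geometry of cluster decompositions}

For $a\leq b$ we put $X^b_a=X^b\cap X_a$. We write $x=x^a+x_a$ according to $X^b=X^a\oplus X^b_a$. For $x\in X^b$, let $a(x)\leq b$ be the decomposition in which $i$ and $j$ are together if and only if they are together in $b$ and $x_i=x_j$. Then $x\in X^b_{a(x)}$, and $a(x)=b$ only for $x=0$. Moreover, $a(x')\leq a(x)$ for $x'$ near $x$.

We call $\chi\in C^\infty(X^b)$ \emph{flat} if every $x\in X^b$ has a neighborhood on which $\nabla\chi$ takes values in $X^b_{a(x)}$. Sums and products of flat functions are flat.

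\begin{lem}\label{flat}
For every $x_0\in X^b$ and every neighborhood $O$ of $x_0$, there is a flat $\chi\in C_c^\infty(O;[0,1])$ which is equal to one near $x_0$.
\end{lem}

\begin{proof}
We use induction on $b$, the case $b=a_{\min}$ being trivial. If $x_0\neq0$, let $a=a(x_0)<b$ and take $\chi=\chi_1(x_a)\chi_2(x^a)$. Here $\chi_1$ is any cutoff near $x_0$ in $X^b_a$, and $\chi_2$ is a flat cutoff near $0$ in $X^a$. If the supports are small, then $a(x)\leq a$ on $\supp\chi$, so that $a(x)$ is the decomposition attached to $x^a\in X^a$. Near such $x$ we have $\nabla\chi\in X^b_a\oplus X^a_{a(x)}=X^b_{a(x)}$.

If $x_0=0$, take a closed ball $B\subset O$ centered at $0$. By the first case there are finitely many flat $\chi_k$, vanishing near $0$, such that the interiors of the sets $\{\chi_k=1\}$ cover $\partial B$. Then $\chi=1_B\prod_k(1-\chi_k)$ has the required properties.
\end{proof}

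For $a<b$, let $I^b_a(x)=\sum c_{ij}|x_i-x_j|^{-\mu}$, where the sum is over the pairs which are together in $b$ but not in $a$. This function is real, homogeneous of degree $-\mu$, and smooth near every $x_0$ with $a(x_0)=a$. The next lemma is the only place where we use Assumption \ref{assC}.

\begin{lem}\label{hess}
There is $c_0>0$ with the following property. Let $x_0\in X^b$, $0<|x_0|\leq3$, and $a=a(x_0)$. If $\lambda$ is an eigenvalue of $P^a$, then $|\partial_e^2I^b_a(x_0)|\geq3c_0$ for some unit vector $e\in X^b_a$.
\end{lem}

\begin{proof}
Regard the positions $x_A\in\R^n$ of the clusters $A$ of $a$ as independent variables. Let $J=\sum c_{AB}|x_A-x_B|^{-\mu}$, summed over the pairs of clusters contained in a common cluster of $b$. Then $J$ is the pull-back of $I^b_a|_{X^b_a}$ by the linear map which moves the center of mass of each cluster of $b$ to the origin. For one such pair, the matrix $\nabla_{x_A}\nabla_{x_B}J$ comes from a single term of the sum. Its norm is $\mu(\mu+1)|c_{AB}||x_A-x_B|^{-\mu-2}$, which is bounded below at $x_0$. Hence the Hessian of $I^b_a|_{X^b_a}$ at $x_0$ has an eigenvalue which is bounded away from zero.
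\end{proof}

\subsection{A model operator}

\begin{lem}\label{model}
Let $U\in C^2(\R^d)$ be bounded, and suppose that $\Im U$ is a non-positive constant. Let $v\in H^2(\R^d)$, $\ell>0$, and let $e$ be a unit vector. Suppose that
\begin{align*}
|\nabla^2U|\leq C_0\ell^{-4},\qquad|\partial_e^2U|\geq c_0\ell^{-4}
\end{align*}
at all points within distance $\ell$ of $\supp v$. Then
\begin{align*}
\ell^{-2}\|v\|+\ell^{-1}\|\nabla v\|\leq C\|(-\omega\Delta+U)v\|,
\end{align*}
where $C$ depends only on $d,\omega,c_0,C_0$.
\end{lem}

\begin{proof}
By scaling we may assume $\ell=1$. Put $f=(-\omega\Delta+U)v$. The imaginary part of $(v,f)$ gives
\begin{align}\label{diss}
\|\nabla v\|^2\lesssim\|v\|\|f\| .
\end{align}
Tile $\R^d$ by cubes of diameter one, and let $Q$ be a cube which meets $\supp v$. Let $\|\cdot\|_*$ be the norm dual to that of $H^1_0(Q)$.

The function $\partial_e^2U$ is real and has constant sign on $Q$. Testing $U$ against $\partial_e^2\varphi$, for a fixed bump function $\varphi\geq0$, we get $\|U\|_*\gtrsim1$. Next, $U$ differs on $Q$ from an affine function by $O(1)$, and all norms on affine functions are equivalent. Therefore $\sup_Q|U|\lesssim\|U\|_*+1\lesssim\|U\|_*$.

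Let $m$ be the mean of $v$ over $Q$. By the equation and Poincar\'e's inequality,
\begin{align*}
|m|\,\|U\|_*\leq\|Uv\|_*+\sup_Q|U|\,\|v-m\|_{L^2(Q)}\lesssim\|f\|_{L^2(Q)}+(1+\|U\|_*)\|\nabla v\|_{L^2(Q)} .
\end{align*}
Dividing by $\|U\|_*$, we find $\|v\|_{L^2(Q)}\lesssim\|f\|_{L^2(Q)}+\|\nabla v\|_{L^2(Q)}$. We sum the squares over $Q$ and use \eqref{diss}.
\end{proof}

\section{Weighted estimates for the dilated operator}\label{seckey}

\subsection{The inductive statement}

We couple a subsystem $b$ to additional variables. Let $Y$ be a Euclidean space with $\dim Y\leq\dim X_b$, possibly $Y=\{0\}$. For $\delta>0$ and $\rho\geq1$, let $\cU(\delta,\rho)$ be the set of $U\in C^2(X^b\times Y)$ such that $\Im U$ is a non-positive constant and
\begin{align*}
|U|\leq\delta,\qquad|\nabla U|\leq\delta\rho^{-1-\mu},\qquad|\nabla^2U|\leq\delta\rho^{-2-\mu}.
\end{align*}
This class decreases as $\rho$ increases, and it always contains the constants $-w$ with $w\in D_\delta$. On $X^b\times Y\ni(x,y)$ we consider
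\begin{align*}
\cK=K^b-\omega\Delta_y+U(x,y).
\end{align*}
In this section, weights and characteristic functions depend on $x$ only.

\begin{prop}\label{ind}
The following holds for every cluster decomposition $b$.

\noindent$(i)$ The kernel of $K^b$ has a finite basis $\{\phi_l\}$ such that $\int\phi_k\phi_l=\delta_{kl}$ and $e^{c|x|^\sigma}\phi_l\in L^2$ for some $c>0$. The projection $\Pi^bu=\sum_l\phi_l\int\phi_lu\,dx$ satisfies
\begin{align}\label{projid}
\int g\,1_{\{\lambda\}}(P^b)f=\int g_{i\theta}\,\Pi^bf_{i\theta},\qquad f,g\in\cD .
\end{align}
In particular, the rank of $\Pi^b$ is the multiplicity of $\lambda$ as an eigenvalue of $P^b$.

\noindent$(ii)$ There are $\delta_b,C>0$ such that, for all $Y$, $\rho\geq1$, $U\in\cU(\delta_b,\rho)$ and all $u\in H^2(X^b\times Y)$ supported in $\{|x|\leq\rho\}$,
\begin{align}\label{indest}
\rho^{-\gamma}\|u\|+\rho^{-\gamma/2}\|\nabla_yu\|\leq C\big(\|\cK u\|+\rho^{-\gamma}\|\Pi^bu\|+\rho^{-\gamma/2}\|\nabla_y\Pi^bu\|\big).
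\end{align}
\end{prop}

Note that $K^b\Pi^b=\Pi^bK^b=0$, because $K^b$ is its own transpose.

We prove the proposition by induction on $b$. For $b=a_{\min}$ the operator $K^b$ is the number $-e^{i\mu\theta}\lambda$. If $\lambda=0$, then $\Pi^b=1$ and there is nothing to prove. If $\lambda\neq0$, then $\Pi^b=0$ and $|\omega|\xi|^2-e^{i\mu\theta}\lambda|\gtrsim1+|\xi|^2$, so \eqref{indest} holds for small $\delta_b$.

In the rest of this section we fix $b\neq a_{\min}$ and assume the proposition for all $a<b$. We write $K=K^b$ and
\begin{align*}
\delta_*=\min\Big(1,\ c_0,\ \frac12\min_{a<b}\delta_a\Big).
\end{align*}

\subsection{Estimates at infinity}

We begin with a neighborhood of one direction.

\begin{lem}\label{local}
Let $x_0\in X^b$, $0<|x_0|\leq3$, and $a=a(x_0)$. Write $y'=(x_a,y)$. There are a neighborhood $O$ of $x_0$ and $C,R>0$ such that
\begin{align*}
r^{-\gamma}\|u\|+r^{-\gamma/2}\|\nabla_{y'}u\|\leq C\|\cK u\|
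\end{align*}
for all $r\geq R$, $U\in\cU(\delta_*,r)$ and $u\in H^2$ supported in $rO\times Y$.
\end{lem}

\begin{proof}
Choose a real $\chi_0\in C_c^\infty(X^b)$ which is equal to one near $x_0$ and is supported where $a(x)\leq a$. Put
\begin{align*}
U'=U+\chi_0(x/r)I^b_a(x),\qquad\cK'=K^a-\omega\Delta_{y'}+U' .
\end{align*}
We regard $\cK'$ as an operator on $X^a\times Y'$ with $Y'=X^b_a\times Y$. By homogeneity,
\begin{align*}
|U'|\leq\delta_*+C_0r^{-\mu},\qquad|\nabla^jU'|\leq C_0r^{-j-\mu}\quad(j=1,2),
\end{align*}
where $C_0$ depends only on $\chi_0$ and $a,b$. Choose $0<\varepsilon\leq1$ with $C_0\varepsilon\leq\delta_a$. Then $U'\in\cU(\delta_a,\varepsilon r)$ for large $r$. Let $O=\{|x^a|<\varepsilon,\ |x_a-x_0|<\varepsilon\}$. We decrease $\varepsilon$ so that $\chi_0=1$ on the set defined in the same way with $2\varepsilon$. By Assumption \ref{assV}, $\cK-\cK'$ is multiplication by a function which is $O(r^{-1-\mu})$ on $rO\times Y$. Hence \eqref{indest} for $a$, with $\rho=\varepsilon r$, gives
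\begin{align}\label{loc1}
r^{-\gamma}\|u\|+r^{-\gamma/2}\|\nabla_{y'}u\|\lesssim\|\cK u\|+r^{-1-\mu}\|u\|+r^{-\gamma}\|\Pi^au\|+r^{-\gamma/2}\|\nabla_{y'}\Pi^au\| .
\end{align}

Suppose that $\Pi^a\neq0$, so that $\lambda$ is an eigenvalue of $P^a$. Let $\phi_l$ be one of the basis functions of $\ker K^a$, and put $v(y')=\int\phi_lu\,dx^a$. Since $\int\phi_lK^au\,dx^a=0$,
\begin{align*}
(-\omega\Delta_{y'}+U'(0,y'))v=\int\phi_l\,\cK'u\,dx^a-\int\phi_l\,\big(U'(x^a,y')-U'(0,y')\big)u\,dx^a .
\end{align*}
As $|x^a|\phi_l\in L^2$, the norm of the right hand side is $\lesssim\|\cK u\|+r^{-1-\mu}\|u\|$. Take $e$ from Lemma \ref{hess}. If $\varepsilon$ was chosen small enough, then
\begin{align*}
|\partial_e^2U'(0,y')|\geq(2c_0-\delta_*)r^{-2-\mu}\geq c_0r^{-2-\mu}\quad\text{for } |x_a-rx_0|<2\varepsilon r .
\end{align*}
Now $v$ is supported in $\{|x_a-rx_0|\leq\varepsilon r\}$. We may therefore apply Lemma \ref{model} with $\ell=r^{(2+\mu)/4}=r^{\gamma/2}$, which is less than $\varepsilon r$ for large $r$. We obtain
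\begin{align*}
r^{-\gamma}\|v\|+r^{-\gamma/2}\|\nabla_{y'}v\|\lesssim\|\cK u\|+r^{-1-\mu}\|u\| .
\end{align*}
Thus the last two terms of \eqref{loc1} may be dropped. Since $1+\mu>\gamma$, the term $r^{-1-\mu}\|u\|$ is absorbed for large $r$.
\end{proof}

Lemma \ref{local} controls only the derivatives along $X^b_a$. This is why we patch these estimates with flat cutoffs. Let
\begin{align*}
\Omega_0=\{1\leq|x|\leq2\},\qquad\Omega_1=\{1/2<|x|<3\},\qquad\Omega_2=\{1/4<|x|<4\}.
\end{align*}
By Lemma \ref{flat} we can fix a flat $\chi_*\in C_c^\infty(\Omega_1)$ with $\chi_*\geq0$ everywhere and $\chi_*\geq1$ on $\Omega_0$.

\begin{lem}\label{shell}
There are $C,R>0$ such that, for $r\geq R$, $U\in\cU(\delta_*,r)$ and $u\in H^2$,
\begin{align*}
r^{-\gamma}\|1_{r\Omega_0}u\|+r^{-\gamma/2}\big(\|1_{r\Omega_0}\nabla_yu\|+\|(\nabla\chi_*)(x/r)\cdot\nabla_xu\|\big)\leq C\big(\|1_{r\Omega_2}\cK u\|+r^{-2}\|1_{r\Omega_2}u\|\big).
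\end{align*}
\end{lem}

\begin{proof}
Put $M_k=\|1_{r\Omega_2}\cK u\|+r^{-1-k\sigma}\|1_{r\Omega_2}u\|$. We consider two statements, each for $r$ large enough.

$(A_k)$ For every flat $\chi\in C_c^\infty(\Omega_1)$ we have $\|[\Delta,\chi(x/r)]u\|\leq C_\chi M_k$.

$(B_k)$ Every $x_0\in\Omega_1$ has a neighborhood $O$ such that
\begin{align*}
r^{-\gamma}\|1_{rO}u\|+r^{-\gamma/2}\|1_{rO}\nabla_{y'}u\|\leq C_{x_0}M_k,\qquad y'=(x_{a(x_0)},y).
\end{align*}

The statement $(A_0)$ follows from the elliptic estimate $\|1_{r\Omega_1}\nabla u\|\lesssim\|1_{r\Omega_2}\cK u\|+\|1_{r\Omega_2}u\|$. To deduce $(B_k)$ from $(A_k)$, take a flat cutoff $\chi$ near $x_0$ with small support, and apply Lemma \ref{local} to $\chi(x/r)u$.

Assume $(B_k)$, and let $\chi\in C_c^\infty(\Omega_1)$ be flat. Cover $\supp\chi$ by finitely many neighborhoods $O$ as in $(B_k)$, so small that $\nabla\chi\in X^b_{a(x_0)}$ on $O$. On $rO$, the vector field $(\nabla\chi)(x/r)\cdot\nabla_x$ involves only derivatives in $y'$. Hence
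\begin{align}\label{sh1}
r^{-\gamma}\|1_{r\supp\chi}u\|+r^{-\gamma/2}\|(\nabla\chi)(x/r)\cdot\nabla_xu\|\lesssim M_k .
\end{align}
It follows that $\|[\Delta,\chi(x/r)]u\|\lesssim(r^{\gamma/2-1}+r^{\gamma-2})M_k\lesssim r^{-\sigma}M_k\leq M_{k+1}$, which is $(A_{k+1})$.

We stop at an integer $k$ with $k\sigma\geq1$. The lemma follows from $(B_k)$, the compactness of $\Omega_0$, and \eqref{sh1} for $\chi_*$.
\end{proof}

Define $\zeta(x)=1+\sum_{j\geq0}2^j\chi_*(2^{-j}x)$. Then $\zeta\sim\jap{x}$ and $|\partial^\alpha\zeta|\lesssim\jap{x}^{1-|\alpha|}$.

\begin{lem}\label{apriori}
\noindent$(i)$ There are $C,R>0$ such that, for all $\rho\geq1$, $U\in\cU(\delta_*,\rho)$ and $u\in H^2(X^b\times Y)$ supported in $\{|x|\leq\rho\}$,
\begin{align*}
\|u\|_{-\gamma}+\|\nabla_yu\|_{-\gamma/2}\leq C\big(\|\cK u\|+\|1_{\{|x|\leq R\}}u\|\big).
\end{align*}

\noindent$(ii)$ For every $s\in\R$ there are $C_s,R_s>0$ such that, for all $w\in D_{\delta_*}$ and all tempered $u$ on $X^b$,
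\begin{align*}
\|u\|_{s-\gamma}+\|\nabla\zeta\cdot\nabla u\|_{s-\gamma/2}\leq C_s\big(\|(K-w)u\|_s+\|1_{\{|x|\leq R_s\}}u\|\big).
\end{align*}
\end{lem}

\begin{proof}
$(i)$ We square the estimate of Lemma \ref{shell} and sum over the large $r=2^j\leq\rho$. Since $\gamma<2$, the terms $r^{-2}\|1_{r\Omega_2}u\|$ are absorbed outside a fixed ball. In that ball we use the elliptic estimate.

$(ii)$ Now Lemma \ref{shell} applies for all large $r$, with $Y=\{0\}$ and $U=-w$. It extends to tempered $u$ because it is local. Suppose that the right hand side is finite, and choose $L>|s|$ with $u\in L^{2,-L}$. Before summing, multiply the estimate for $r=2^j$ by $m_j=\min(2^{js},2^{J(s+L)-jL})$. All sums are then finite, and the ratios $m_{j\pm1}/m_j$ are bounded uniformly in $J$. We absorb the errors as in $(i)$ and let $J\to\infty$. This shows that $u\in L^{2,s-\gamma}$. Repeating the argument with $m_j=2^{js}$ gives constants which depend only on $s$.
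\end{proof}

\subsection{Analysis of the null space}

Let $\cN$ be the space of tempered solutions of $K\phi=0$. By Lemma \ref{apriori} $(ii)$, $\cN\subset\cL$, so $\cN=\ker K$. Moreover, $\|\phi\|_{H^2}\lesssim\|1_{\{|x|\leq R\}}\phi\|$ on $\cN$ for some $R$. By Rellich's theorem, $\cN$ is finite dimensional.

\begin{lem}\label{compact}
Let $g_1,\dots,g_k\in\cL$ be such that the functionals $\int g_l\,\cdot\,$ have no common zero in $\cN\setminus\{0\}$. Then there is $\delta>0$ such that, for all $s\geq-\gamma$, $w\in D_\delta$ and tempered $u$,
\begin{align*}
\|u\|_{s-\gamma}\leq C_s\Big(\|(K-w)u\|_s+\sum_l\Big|\int g_lu\Big|\Big).
\end{align*}
\end{lem}

\begin{proof}
Suppose that the assertion fails for $s=-\gamma$. Then there are $w_j\to0$ with $\Im w_j\geq0$, and $u_j$ with $\|u_j\|_{-2\gamma}=1$, such that the right hand side tends to zero. The $u_j$ are bounded in $H^2_{\rm loc}$. A subsequence converges weakly in $L^{2,-2\gamma}$ and strongly in $L^2_{\rm loc}$ to some $u\in\cN$. Since $\int g_lu=0$ for all $l$, we have $u=0$. This contradicts Lemma \ref{apriori} $(ii)$.

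For $s>-\gamma$, we use the case $s=-\gamma$ to bound the last term in Lemma \ref{apriori} $(ii)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ind} $(i)$]
We first prove the decay. Let $\phi\in\cN$ and $v=e^h\phi$, where $h=c\,\zeta^\sigma/(1+\eta\zeta^\sigma)$ with $0<c,\eta\leq1$. Then $v\in H^2$ and
\begin{align*}
Kv=\omega\big(-2\nabla h\cdot\nabla v+(|\nabla h|^2-\Delta h)v\big).
\end{align*}
Since $\sigma-1=-\gamma/2$, we have $\|Kv\|\leq Cc\,(\|\nabla\zeta\cdot\nabla v\|_{-\gamma/2}+\|v\|_{-\gamma})$ with $C$ independent of $c$ and $\eta$. For small $c$, Lemma \ref{apriori} $(ii)$ with $s=0$ bounds $\|v\|_{-\gamma}$ uniformly in $\eta$. Letting $\eta\to0$, we get $e^{c'|x|^\sigma}\phi\in L^2$ for some $c'>0$.

Next we show that the bilinear pairing is non-degenerate on $\cN$. Here we use that $P^b$ is self-adjoint. Let $f\in\cD$, $\kappa>0$ and $z=\lambda+i\kappa$, so that $w=i\kappa e^{i\mu\theta}$. Put
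\begin{align*}
u_\kappa=(\lambda-z)(P^b(i\theta)-z)^{-1}f_{i\theta},\qquad\text{so that}\quad(K-w)u_\kappa=-wf_{i\theta}.
\end{align*}
By \eqref{dilid} and the spectral theorem,
\begin{align}\label{lim}
\lim_{\kappa\to0}\int g_{i\theta}u_\kappa=\int g\,1_{\{\lambda\}}(P^b)f,\qquad g\in\cD .
\end{align}
By density, we can choose the functions in Lemma \ref{compact} of the form $g_{i\theta}$ with $g\in\cD$. Hence $u_\kappa$ is bounded in $L^2$ as $\kappa\to0$, and $Ku_\kappa\to0$. A subsequence converges weakly in $H^2$ to some $\psi\in\cN$. For $\phi\in\cN$, the identity $\int\phi Ku_\kappa=0$ gives $\int\phi u_\kappa=\int\phi f_{i\theta}$. Therefore
\begin{align}\label{pair}
\int\phi\psi=\int\phi f_{i\theta}\quad\text{for all }\phi\in\cN .
\end{align}
If $\phi\in\cN$ annihilates $\cN$, then by \eqref{pair} it annihilates all $f_{i\theta}$, and so $\phi=0$.

A non-degenerate symmetric form over $\C$ has an orthonormal basis, which we take as $\{\phi_l\}$. Now \eqref{pair} says that $\psi=\Pi^bf_{i\theta}$, and \eqref{lim} gives \eqref{projid}. The two sides of \eqref{projid} have the same rank as bilinear forms, which proves the last assertion.
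\end{proof}

\subsection{Completion of the induction}

\begin{proof}[Proof of Proposition \ref{ind} $(ii)$]
Write $\Pi=\Pi^b$. We first claim that, for all $\xi\in Y$ and $v\in H^2(X^b)$,
\begin{align}\label{fiber}
\|v\|_{-2\gamma}\lesssim\|(K+\omega|\xi|^2)v\|_{-\gamma}+\|\Pi v\| .
\end{align}
For $|\xi|^2\leq\delta$ this is Lemma \ref{compact} with $g_l=\phi_l$, because $-\omega|\xi|^2\in D_\delta$. For $|\xi|^2\geq\delta$, the operator
\begin{align*}
K+\omega|\xi|^2=e^{i\mu\theta}\big(P^b(i\theta)-\lambda+e^{-2i\theta}|\xi|^2\big)
\end{align*}
is invertible by \eqref{BCthm}. The inverses are uniformly bounded from $L^2$ to $H^1$: for bounded $\xi$ by continuity, and for large $\xi$ because $\Re(v,(K+\omega|\xi|^2)v)\gtrsim\|v\|_{H^1}^2$. Conjugation by $\jap{\varepsilon x}^{-\gamma}$ changes $K$ by an operator of norm $O(\varepsilon)$ in $B(H^1,L^2)$. Hence the inverses are also uniformly bounded on $L^{2,-\gamma}$, and \eqref{fiber} follows.

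Let $U\in\cU(\delta',\rho)$ with $\delta'\leq\delta_*$, and let $u\in H^2(X^b\times Y)$ be supported in $\{|x|\leq\rho\}$. The Fourier transform in $y$ and \eqref{fiber} give
\begin{align*}
\|u\|_{-2\gamma}\lesssim\|\cK u\|+\delta'\|u\|_{-\gamma}+\|\Pi u\| .
\end{align*}
We insert this in Lemma \ref{apriori} $(i)$. If $\delta'$ is small enough, we obtain
\begin{align}\label{crude}
\rho^{-\gamma}\|u\|+\rho^{-\gamma/2}\|\nabla_yu\|\lesssim\|u\|_{-\gamma}+\|\nabla_yu\|_{-\gamma/2}\lesssim\|\cK u\|+\|\Pi u\| .
\end{align}

It remains to improve the last term. Let $\delta_b\leq\delta'/16$ and $U\in\cU(\delta_b,\rho)\subset\cU(\delta',2\rho)$. Let $\chi_\rho(x)=\chi(x/\rho)$, where $\chi$ is a cutoff equal to one on $\{|x|\leq1\}$ and supported in $\{|x|\leq2\}$. Put
\begin{align*}
u^\perp=\chi_\rho(1-\Pi)u=u-\chi_\rho\Pi u .
\end{align*}
Then
\begin{align*}
\Pi u^\perp=\Pi(1-\chi_\rho)\Pi u,\qquad\cK u^\perp=\chi_\rho(1-\Pi)\cK u+\chi_\rho[\Pi,U]u+\omega[\Delta_x,\chi_\rho]\Pi u .
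\end{align*}
The functions $\phi_l$ and $\nabla\phi_l$ decay rapidly. Hence $\Pi u^\perp$ and $[\Delta_x,\chi_\rho]\Pi u$ have norm $\lesssim\rho^{-\gamma}\|\Pi u\|$. For the same reason,
\begin{align*}
\|[\Pi,U]\|=\|[\Pi,U-U(0,y)]\|\lesssim\delta_b\rho^{-1-\mu}\leq\delta_b\rho^{-\gamma}.
\end{align*}
Applying \eqref{crude} to $u^\perp$, with $2\rho$ in place of $\rho$, we get
\begin{align*}
\rho^{-\gamma}\|u^\perp\|+\rho^{-\gamma/2}\|\nabla_yu^\perp\|\lesssim\|\cK u\|+\delta_b\rho^{-\gamma}\|u\|+\rho^{-\gamma}\|\Pi u\| .
\end{align*}
Since $u=u^\perp+\chi_\rho\Pi u$, this gives \eqref{indest} if $\delta_b$ is small. The induction is complete.
\end{proof}

Theorem \ref{key} now follows from Proposition \ref{ind} $(i)$ and Lemma \ref{compact}, with $b=a_{\max}$ and $g_l=\phi_l$.

\section{Proof of the resolvent estimates at a threshold}

From now on $b=a_{\max}$, and we omit this index.

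\subsection{The resolvent of the dilated operator}

\begin{lem}\label{Glem}
Let $\delta$ be as in Theorem \ref{key}. For $w\in D_\delta$ and $f\in L^{2,\gamma}$, there is a unique $u=G(w)f\in H^2\cap\ker\Pi$ with $(K-w)u=(1-\Pi)f$. We have
\begin{align}\label{Gbd}
\|G(w)f\|_s\leq C_s\|f\|_{s+\gamma},\qquad s\geq0 .
\end{align}
For each $j$ there is $s$ such that $G$ is of class $C^j$ on $D_\delta$, and holomorphic in its interior, with values in $B(L^{2,s},L^2)$.
\end{lem}

\begin{proof}
Uniqueness and \eqref{Gbd} follow from Theorem \ref{key}. For $v\in H^2\cap\ker\Pi$, the same theorem gives $|\int fv|\lesssim\|f\|_\gamma\|(K-w)v\|$. By the Hahn--Banach theorem there is $u_0\in L^2$ with $\int u_0(K-w)v=\int fv$ for all such $v$. Put $u=(1-\Pi)u_0$. Since $\Pi^t=\Pi$ commutes with $K$, we have
\begin{align*}
\int u\,(K-w)v=\int v\,(1-\Pi)f\quad\text{for all } v\in H^2 .
\end{align*}
Thus $u\in H^2$, and $u$ solves the equation.

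By uniqueness, $G(w)-G(w')=(w-w')G(w)G(w')$ on $\cL$. Together with \eqref{Gbd}, this proves the last assertion, with $\partial_w^jG=j!\,G^{j+1}$.
\end{proof}

For $z\in S$ with $\Im z>0$ and $f\in L^{2,\gamma}$, it follows that
\begin{align}\label{pole}
(P(i\theta)-z)^{-1}f=\frac{\Pi f}{\lambda-z}+e^{i\mu\theta}G(w)f,\qquad w=e^{i\mu\theta}(z-\lambda).
\end{align}

\subsection{Return to the original operator}

\begin{proof}[Proof of Theorem \ref{main} $(i)$]
The rank of $E_\lambda$ is finite by Proposition \ref{ind} $(i)$. Since $E_\lambda$ commutes with complex conjugation, \eqref{projid} allows us to apply Lemma \ref{interp} with $T=\Pi$, $s=0$ and $T_0=E_\lambda$. The decay of the $\phi_l$ gives
\begin{align*}
\||x|^kE_\lambda\|\lesssim\||x|^k\Pi\|\leq(Ck)^{k/\sigma},\qquad k\geq1 .
\end{align*}
Hence $\|1_{\{|x|\geq R\}}E_\lambda\|\lesssim((Ck)^{1/\sigma}/R)^k$. Choosing $k$ near $(R/2)^\sigma/C$, we see that this is $O(e^{-cR^\sigma})$.
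\end{proof}

\begin{proof}[Proof of Theorem \ref{main} $(ii)$]
For $\Im z>0$, the spectral theorem gives
\begin{align*}
(P-z)^{-1}=e^{2z}e^{-P}(P-z)^{-1}e^{-P}+\int_0^2e^{-t(P-z)}dt .
\end{align*}
The last term is an entire function of $z$. Let $\Lambda=\Lambda(i\theta)$ be as in Lemma \ref{heat}. By \eqref{dilid} and \eqref{pole},
\begin{align*}
W(P-z)^{-1}W=\frac{e^{2\lambda}\Lambda^t\Pi\Lambda}{\lambda-z}+e^{2z+i\mu\theta}\Lambda^tG(w)\Lambda+F_1(z)
\end{align*}
for $z\in S$ with $\Im z>0$, where $F_1$ is entire with values in $B(L^2)$. The operator $\Lambda$ maps $L^2$ boundedly into every $L^{2,s}$. By Lemma \ref{Glem}, the second term is therefore smooth on $S$ and holomorphic in its interior. We multiply by $\lambda-z$ and let $z\to\lambda$ vertically. This identifies $e^{2\lambda}\Lambda^t\Pi\Lambda$ with $WE_\lambda W$, and proves the assertion about $F$.

The remaining assertions follow from Stone's formula, since $W$ has dense range.
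\end{proof}

\section{The spectral density and time decay of the propagator}

\subsection{Local time decay estimates}

\begin{proof}[Proof of Theorem \ref{main} $(iii)$]
By part $(ii)$,
\begin{align*}
We^{-itP}g(P)1_{(\lambda,\infty)}(P)W=\int_\lambda^\infty e^{-itE}g(E)\Theta(E)\,dE ,
\end{align*}
and $g\Theta$ is smooth up to $E=\lambda$. We integrate by parts $J+1$ times.
\end{proof}

\begin{proof}[Proof of Theorem \ref{coef} $(i)$, $(ii)$]
Let $f\in L^2$, and let $m$ be the spectral measure of $(1-E_\lambda)Wf$. Then $(f,F(z)f)=\int(E-z)^{-1}dm(E)$. Put $\vartheta(E)=(f,\Theta(E)f)$.

$(i)$ The Poisson integral of the measure $m_\kappa(A)=\kappa^{-1}m(\lambda+\kappa A)$ is the non-negative harmonic function $z\mapsto\pi^{-1}\Im(f,F(\lambda+\kappa z)f)$. In the first quadrant it converges to the constant $\vartheta(\lambda)$ as $\kappa\to0$. By Harnack's theorem it does so in the whole upper half-plane. Hence $m_\kappa$ converges vaguely to $\vartheta(\lambda)\,dE$. In particular $m_\kappa((-1,0))\to\vartheta(\lambda)$, and $(i)$ follows by polarization.

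$(ii)$ In this case $(f,F(z)f)$ differs from $\int_\lambda^\infty g(E)\vartheta(E)(E-z)^{-1}dE$ by a function which is holomorphic near $\lambda$. Suppose that $\vartheta^{(j)}(\lambda)$ is the first non-zero derivative. Integrating by parts $j$ times, we find
\begin{align*}
(f,F^{(j)}(\lambda+i\kappa)f)=\vartheta^{(j)}(\lambda)\log(1/\kappa)+O(1)\quad\text{as }\kappa\to0 .
\end{align*}
This contradicts Theorem \ref{main} $(ii)$.
\end{proof}

\subsection{Optimality of the decay rate}

\begin{proof}[Proof of Theorem \ref{coef} $(iii)$]
Suppose that $\Theta(\lambda)=0$. We first show that the undilated operator $P-\lambda$ then has an inverse, modulo $E_\lambda$, with loss of weight $\gamma$.

The operator $F(\lambda)$ is self-adjoint and equal to its transpose, so it commutes with complex conjugation. By \eqref{dilid}, \eqref{projid} and \eqref{pole},
\begin{align*}
\int(W^{-1}g)F(\lambda)W^{-1}f=e^{i\mu\theta}\int g_{i\theta}G(0)f_{i\theta},\qquad f,g\in\cD .
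\end{align*}
We apply Lemma \ref{interp} with $s=n+\gamma$ and $k=0,n$, using \eqref{Gbd}. This gives $T_0\in B(L^{2,n+\gamma},L^{2,n})$ with $WT_0W=F(\lambda)$. For $\varphi\in C_c^\infty$ and $f\in WL^2$, let $z\to\lambda$ in the identity
\begin{align*}
\int(P-z)\varphi\cdot\Big((P-z)^{-1}-\frac{E_\lambda}{\lambda-z}\Big)f=\int\varphi\,(1-E_\lambda)f .
\end{align*}
This is permitted because $(P-z)\varphi$ is square integrable and has compact support. We obtain $(P-\lambda)T_0f=(1-E_\lambda)f$, and hence $\jap{x}^nT_0f\in H^2$. By duality,
\begin{align}\label{realest}
\|(1-E_\lambda)u\|_{-n-\gamma}\lesssim\|(P-\lambda)u\|_{-n}\qquad\text{if }\jap{x}^{-n}u\in H^2 .
\end{align}
Here $E_\lambda u$ is well defined by Theorem \ref{main} $(i)$.

We contradict \eqref{realest} by means of channel states. Let $\phi\in\cL$ be the eigenfunction of $P^a$ with eigenvalue $\lambda_a$. On $X_a\cong\R^n$ we have $I_a(x_a)=\beta|x_a|^{-\mu}$, where $\beta$ is a positive multiple of $c_{AB}$. Consider the equation
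\begin{align}\label{eff}
(-\Delta+\beta\jap{x_a}^{-\mu})\psi=(\lambda-\lambda_a)\psi\quad\text{on } X_a .
\end{align}
It has a regular solution for each spherical harmonic. By the Liouville--Green approximation, this solution is $O(|x_a|^{-(n-1)/2})$ if $\lambda>\lambda_a$. It is $O(|x_a|^{\mu/4-(n-1)/2})$ if $\lambda=\lambda_a$ and $\beta<0$. Since $n\geq2$, the space of bounded solutions of \eqref{eff} is infinite dimensional.

For such $\psi$, put $u=\phi(x^a)\psi(x_a)$. Then $(P-\lambda)u=Qu$ with $Q=V^{a_{\max}}-V^a-\beta\jap{x_a}^{-\mu}$. In the region $\jap{x^a}\leq\varepsilon|x_a|$, with $\varepsilon$ small, we have $|Q|\lesssim\jap{x^a}\jap{x_a}^{-1-\mu}$. In the complement we have $\jap{x_a}\lesssim\jap{x^a}$. There we use $Q\in B(H^1,L^2)$, the rapid decay of $\phi$ and $\nabla\phi$, and the weighted elliptic estimate for \eqref{eff}. Altogether,
\begin{align*}
\|(P-\lambda)u\|_{-n}\lesssim\|\psi\|_{-n-1-\mu},\qquad\|u\|_{-n-\gamma}\gtrsim\|\psi\|_{-n-\gamma}.
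\end{align*}
The condition $E_\lambda u=0$ has finite codimension. Thus \eqref{realest} gives $\|\psi\|_{-n-\gamma}\lesssim\|\psi\|_{-n-1-\mu}$ on an infinite dimensional space of solutions. Since $1+\mu>\gamma$, it follows that $\|\psi\|_{-n-\gamma}\lesssim\|1_{\{|x_a|\leq R\}}\psi\|$ on this space for some $R$. This is impossible by elliptic regularity and Rellich's theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coratom}]
By Example \ref{ex}, Theorem \ref{main} applies at every $\lambda$, with $\mu=1$. Let $a$ be the decomposition which removes one electron. By the HVZ theorem and Zhislin's theorem (\cite[Sections XIII.3, XIII.5]{RS}), the lowest threshold is the ground state energy $\lambda_a$ of $P^a$. The ground state decays rapidly, by Theorem \ref{main} $(i)$ applied to the ion. Moreover, $c_{AB}=-(Z-M+1)<0$. Hence Theorem \ref{coef} $(iii)$ gives $\Theta(\lambda)\neq0$ at every threshold, and we apply Theorem \ref{main} $(iii)$ with $J=1$.
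\end{proof}

\appendix

\section{Dilation analyticity of the heat semigroup}\label{app}

\begin{proof}[Proof of Lemma \ref{heat}]
We let the dilation parameter grow with time, and we use a Gaussian weight to control its generator. Put $\alpha=\alpha(t)=(2-t)/32$ for $0\leq t\leq1$, and $\mathcal{V}=H^1\cap L^{2,1}$. Define
\begin{align*}
L_\tau(t)=-e^{-2t\tau}(\nabla-2\alpha x)^2+V^{a_{\max}}(e^{t\tau}x)-\tau\Big(x\cdot(\nabla-2\alpha x)+\frac{\dim X}{2}\Big)+\frac{|x|^2}{32}.
\end{align*}
This is a holomorphic function of $\tau$ near zero, with values in $C([0,1];B(\mathcal{V},\mathcal{V}^*))$. Since $4\alpha^2\leq1/64$,
\begin{align*}
\Re(v,L_0(t)v)\geq\frac12\|\nabla v\|^2+\frac1{64}\||x|v\|^2-C\|v\|^2 .
\end{align*}
Let $\mathcal{E}=L^2(0,1;\mathcal{V})\cap H^1(0,1;\mathcal{V}^*)$, which is embedded in $C([0,1];L^2)$. By Lions' theorem (\cite[Chapter 3]{LM}), the map
\begin{align*}
\mathcal{E}\ni v\mapsto(\partial_tv+L_\tau v,\ v(0))\in L^2(0,1;\mathcal{V}^*)\times L^2
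\end{align*}
is an isomorphism for $\tau=0$. Hence it is an isomorphism for $|\tau|<\theta_1$, for some $\theta_1>0$, and its inverse is holomorphic in $\tau$.

Let $v^\tau$ be the solution of $\partial_tv+L_\tau v=0$ with $v(0)=e^{|x|^2/16}Wf\in L^2$. For real $\tau$, a direct computation shows that $u(t)=(e^{-\alpha|x|^2}v^\tau(t))_{-t\tau}$ solves $\partial_tu=-Pu$ with $u(0)=Wf$. It belongs to $L^2(0,1;H^1)\cap H^1(0,1;H^{-1})$, so $u(t)=e^{-tP}Wf$ by uniqueness. Therefore
\begin{align*}
\Lambda(\tau)f=e^{-|x|^2/32}v^\tau(1),
\end{align*}
and the right hand side is the required extension.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BC} E. Balslev, J.-M. Combes, Spectral properties of many-body Schr\"odinger operators with dilatation-analytic interactions, Comm. Math. Phys. 22 (1971).

\bibitem{BG} N. Boussa\"id, S. Gol\'enia, Limiting absorption principle for some long range perturbations of Dirac systems at threshold energies, Comm. Math. Phys. 299 (2010).

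\bibitem{D} E. B. Davies, Pseudo-spectra, the harmonic oscillator and complex resonances, Proc. R. Soc. Lond. A 455 (1999).

\bibitem{DSZ} N. Dencker, J. Sj\"ostrand, M. Zworski, Pseudospectra of semiclassical (pseudo-)differential operators, Comm. Pure Appl. Math. 57 (2004).

\bibitem{FS} S. Fournais, E. Skibsted, Zero energy asymptotics of the resolvent for a class of slowly decaying potentials, Math. Z. 248 (2004).

\bibitem{FH} R. Froese, I. Herbst, Exponential bounds and absence of positive eigenvalues for $N$-body Schr\"odinger operators, Comm. Math. Phys. 87 (1982).

\bibitem{Ga} M. Gailitis, Behavior of cross sections near threshold of a new reaction in the case of a Coulomb attraction field, Soviet Phys. JETP 17 (1963).

\bibitem{GJZ} X. Gao, Q. Jia, J. Zhang, Sharp dispersive estimates for the Schr\"odinger equation with an attractive Coulomb potential, arXiv:2609.13639.

\bibitem{G} G. M. Graf, Asymptotic completeness for $N$-body short-range quantum systems: a new proof, Comm. Math. Phys. 132 (1990).

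\bibitem{Gr} D. K. Gridnev, Zero energy bound states in many-particle systems, J. Phys. A 45 (2012).

\bibitem{He} I. Herbst, Dilation analyticity in constant electric field I, Comm. Math. Phys. 64 (1979).

\bibitem{HS} I. Herbst, B. Simon, Dilation analyticity in constant electric field II, Comm. Math. Phys. 80 (1981).

\bibitem{HT} A. Hoshiya, K. Taira, Dispersive estimates for Schr\"odinger operators with negative Coulomb-like potentials in one dimension, arXiv:2603.29731.

\bibitem{HJL} D. Hundertmark, M. Jex, M. Lange, Quantum systems at the brink: helium-type systems, arXiv preprint.

\bibitem{IT} K. Ito, T. Tagawa, Low energy resolvent estimates for slowly decaying attractive potentials, arXiv:2601.01102.

\bibitem{JK} A. Jensen, T. Kato, Spectral properties of Schr\"odinger operators and time-decay of the wave functions, Duke Math. J. 46 (1979).

\bibitem{JMP} A. Jensen, E. Mourre, P. Perry, Multiple commutator estimates and resolvent smoothness in quantum scattering theory, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 41 (1984).

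\bibitem{L} R. Lavine, Commutators and scattering theory I. Repulsive interactions, Comm. Math. Phys. 20 (1971).

\bibitem{LM} J.-L. Lions, E. Magenes, Non-homogeneous boundary value problems and applications I, Springer, 1972.

\bibitem{N} S. Nakamura, Low energy asymptotics for Schr\"odinger operators with slowly decreasing potentials, Comm. Math. Phys. 161 (1994).

\bibitem{P} P. Perry, Exponential bounds and semi-finiteness of point spectrum for $N$-body Schr\"odinger operators, Comm. Math. Phys. 92 (1984).

\bibitem{PSS} P. Perry, I. M. Sigal, B. Simon, Spectral analysis of $N$-body Schr\"odinger operators, Ann. of Math. 114 (1981).

\bibitem{RS} M. Reed, B. Simon, Methods of modern mathematical physics IV, Academic Press, 1978.

\bibitem{SW} E. Skibsted, X. P. Wang, Spectral analysis of $N$-body Schr\"odinger operators at two-cluster thresholds, Mathematical Physics Studies, Springer, 2024.

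\bibitem{T} K. Taira, Local time decay for fractional Schr\"odinger operators with slowly decaying potentials and a weaker Agmon type estimate in a classically forbidden region, arXiv preprint, March 2024.

\bibitem{W} X. P. Wang, Gevrey estimates of the resolvent and sub-exponential time-decay for the heat and Schr\"odinger semigroups, J. Math. Pures Appl. 135 (2020).

\bibitem{Y1} D. R. Yafaev, The low energy scattering for slowly decreasing potentials, Comm. Math. Phys. 85 (1982).

\bibitem{Y2} D. R. Yafaev, Radiation conditions and scattering theory for $N$-particle Hamiltonians, Comm. Math. Phys. 154 (1993).

\end{thebibliography}

\end{document}
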